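\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle #1|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}

\begin{document}

\title{Coded Source Compression from a Single Sampling Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hsieh and Watanabe determined the rate regions of source compression with a quantum helper, for a classical source and for two fully quantum scenarios. Their proofs rest on measurement compression, the quantum reverse Shannon theorem, state merging and the fully quantum Slepian-Wolf theorem. We give a short proof of all three regions that assumes no coding theorem. The direct parts come from Uhlmann's theorem and one estimate, the variance of a sample mean. They need no Haar integral, matrix concentration inequality or smooth entropy. The converse parts share one chain-rule computation and hold for arbitrarily large shared entanglement. Two examples show that the original error criterion for the classical channel scenario, and the original bound on the number of measurement outcomes, each need a small correction.
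\end{abstract}

\section{Introduction}

A memoryless source $X$ can be stored in $H(X)$ bits per letter \cite{Shannon}, and in $H(X|Y)$ bits if the decoder knows a correlated source $Y$ \cite{SW}. Between these cases lies coded source compression, in which $Y$ belongs to a helper whose link to the decoder has limited rate. Wyner \cite{Wyner} and Ahlswede and K\"orner \cite{AK} proved that a sender's rate $R_1$ and a helper's rate $R_2$ suffice exactly when
\begin{equation}
R_1\geq H(X|U),\qquad R_2\geq I(U;Y)
\end{equation}
for some $U$ obtained by passing $Y$ through a channel.

For quantum sources, the first two results correspond to Schumacher compression \cite{Schumacher} and to state merging \cite{HOW}, whose coherent form is the fully quantum Slepian-Wolf theorem (FQSW) \cite{ADHW}. Hsieh and Watanabe \cite{HW} solved the problem with a quantum helper in three settings. Their helper simulates a channel, by measurement compression \cite{Winter04} or by the quantum reverse Shannon theorem (QRST) \cite{QRST}. Their sender then uses Slepian-Wolf coding, state merging or FQSW. Datta, Hirche and Winter \cite{DHW} related one of the regions to the quantum information bottleneck and reproved it, again from QRST and FQSW. Newer proofs of these building blocks use convex splitting \cite{ADJ}, unitary $1$-designs \cite{AJ} or sharp trace inequalities \cite{CGHHL,BCY}. They aim at one-shot bounds, from which the rates follow by a further asymptotic analysis of smooth or R\'enyi entropies.

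In this work we prove the three theorems of \cite{HW} from textbook facts. Throughout, we look at the system $S$ that purifies the helper's share of the source. The helper can produce any extension of the state of $S$. In a converse, it is therefore enough to write down an extension. In a direct part, it is enough to find a useful state with nearly the right marginal, and independent sampling provides one. Table~\ref{tab} shows what is replaced.

\begin{table}[ht]
\caption{Ingredients of the two proofs}\label{tab}
\centering
\begin{tabular}{|p{0.54\columnwidth}|p{0.34\columnwidth}|}\hline
Ref.~\cite{HW} & This paper\\ \hline
Measurement compression, then removal of common randomness & Lemma~\ref{lem:sample}, for codewords\\ \hline
QRST, state merging, FQSW & Lemma~\ref{lem:sample}, for Weyl operators\\ \hline
Separate single-letter arguments & Lemma~\ref{lem:single}\\ \hline
\end{tabular}
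\end{table}

The individual devices have earlier sources. Lemma~\ref{lem:sample} is a weak form of the Ahlswede-Winter covering lemma \cite{AW}, with the familiar second-moment proof; covering also underlies \cite{Winter04}. Lemma~\ref{lem:split} joins the erasure of correlations by random Weyl operators, due to Groisman, Popescu and Winter \cite{GPW}, to the Bell-basis control of Majenz \emph{et al.} \cite{Majenz}. The closest use of this combination is by Anshu and Jain \cite{AJ}. Using one decoupling statement for both splitting and merging follows \cite{ADHW}, and recycling a catalyst is a standard argument \cite{Resource}. The auxiliary system in Lemma~\ref{lem:single} is that of \cite{Wyner,AK,HW}, and inequality \eqref{eq:opineq} is a version of Berta's min-entropy converse \cite{Berta}. Our contribution is the reduction of all three theorems to these few steps, each proved below.

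Three points in the statements differ from the wording of \cite{HW}. First, we write out the closure in the fully quantum regions, since the optimum need not be attained in finite dimension \cite{Wolff}. Second, our error criterion includes the helper's environment, as in \cite{DHW}. Theorem~\ref{thm:II} holds with or without it, but Theorem~\ref{thm:I} is false without it. Third, the bound of $|B|^2$ outcomes in Theorem~\ref{thm:cq} is true only up to time sharing. Section~\ref{sec:disc} gives both counterexamples.

\emph{Notations.} Systems are finite dimensional, $|G|$ is the dimension of $G$, and logarithms are binary. The source $\rho_{AB}$ has a purification $\psi_{ABR}$, and
\[
S:=AR.
\]
Alice holds $A$, the helper Bob holds $B$, and Charlie decodes. We write $\Phi$ for a maximally entangled state, $\Phi^k$ if its Schmidt rank is $k$, and $\tau$ for its marginal. These may be supported on subspaces; local isometries add or split off the unused dimensions. For sequences indexed by $n$, the relation $\alpha\approx\beta$ means $\|\alpha-\beta\|_1\to0$. A pair $(R_1,R_2)$ is \emph{achievable} if, for every $\delta>0$, there are codes of all large block lengths $n$ with rates at most $R_1+\delta$ and $R_2+\delta$ and error tending to zero. The achievable pairs form a closed set, the \emph{rate region}.

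We use Uhlmann's theorem, teleportation and the basic entropy inequalities as found in \cite{Wilde}. In particular, for states $\sigma,\sigma'$ and a projector $Q$,
\begin{align}
\|\sigma-Q\sigma Q\|_1&\leq2\sqrt{1-\Tr Q\sigma},\label{eq:gentle}\\
I(Y;GL)&\leq I(Y;G)+2\log|L|,\label{eq:dim}\\
|H(G|Y)_\sigma-H(G|Y)_{\sigma'}|&\leq\|\sigma-\sigma'\|_1\log|G|+2.\label{eq:AF}
\end{align}
The last line is the Alicki-Fannes inequality, with constants from \cite{Winter16}.

Section~\ref{sec:tools} contains three lemmas. Section~\ref{sec:cq} treats classical sources and Section~\ref{sec:qq} treats quantum sources. Section~\ref{sec:disc} concludes.

\section{Steering and Sampling}\label{sec:tools}

We begin with the standard fact that whoever holds the purification of a system can produce its extensions \cite{Uhlmann,HJW}.

\begin{lemma}[Steering]\label{lem:steer}
Let $\alpha_{YG}$ be pure and let $\omega_{YG'}$ be a state with $\|\omega_Y-\alpha_Y\|_1\leq\epsilon$. Some channel $G\to G'$ takes $\alpha$ to within $2\sqrt\epsilon$ of $\omega$ in trace norm. It can be an isometry if $\omega$ is pure and $G'$ is padded so that $|G'|\geq|G|$. It can be a POVM if $G'$ is classical in $\omega$.
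\end{lemma}
\begin{IEEEproof}
The marginals have root fidelity at least $1-\epsilon/2$, so for pure $\omega$ this is Uhlmann's theorem. Otherwise purify $\omega$ and discard the purifying system afterwards. If $G'$ is classical, also dephase it, which leaves $\omega$ fixed.
\end{IEEEproof}

The next lemma serves all three converses.

\begin{lemma}[Reduction to one letter]\label{lem:single}
Let $\theta_{S^nW}$ be a state with $\theta_{S^n}=\psi_S^{\otimes n}$. There is a channel $B\to C$ whose output $\phi_{SC}$ on $\psi_{SB}$ satisfies
\[
nH(A|C)_\phi=H(A^n|W)_\theta,\quad nI(S;C)_\phi\leq I(S^n;W)_\theta.
\]
If $A$ is classical in $\rho_{AB}$ and $W$ is the outcome of a POVM on $B^n$, the channel can be a POVM.
\end{lemma}
\begin{IEEEproof}
Let $T$ be uniform on $\{1,\dots,n\}$, and let $\phi_{SC}$ be the state of $S:=S_T$ and $C:=(T,W,A_{<T})$. Since $\phi_S=\psi_S$, Lemma~\ref{lem:steer} with $\epsilon=0$ supplies the channel. The claimed equality is the chain rule. Since the $S_t$ are independent and identically distributed,
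\begin{align*}
nI(S;C)&=\sum_t I(S_t;WA_{<t})\\
&\leq\sum_t I(S_t;WS_{<t})=I(S^n;W).
\end{align*}
Under the last hypothesis, $WA_{<t}$ is classical in $\theta_{S_tWA_{<t}}$, because $R_{<t}$ has been traced out. Hence $C$ is classical in $\phi$.
\end{IEEEproof}

The following estimate serves all three direct parts. For a state $\xi$, let $\xi_{\leq\lambda}$ be $\xi$ with its eigenvalues above $\lambda$ set to zero.

\begin{lemma}[Sampling]\label{lem:sample}
For each $n$, let $\xi$ be a random state, $Q$ a fixed projector, $\lambda>0$, and $N$ a positive integer. Suppose that
\[
\Ex\Tr Q\xi\to1,\qquad \Ex\Tr\xi_{\leq\lambda}\to1,\qquad \frac{\lambda\Tr Q}{N}\to0.
\]
Then independent copies $\xi_1,\dots,\xi_N$ of $\xi$ satisfy
\[
\Ex\Big\|\frac1N\sum_k\xi_k-\Ex\xi\Big\|_1\to0.
\]
\end{lemma}
\begin{IEEEproof}
Put $\eta=Q\xi_{\leq\lambda}Q$. We have
\[
\|\xi-\eta\|_1\leq\|\xi-Q\xi Q\|_1+\|\xi-\xi_{\leq\lambda}\|_1,
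\]
whose mean tends to zero by \eqref{eq:gentle} and Jensen's inequality. So we may replace $\xi$ by $\eta$. Now $\eta$ is supported on $Q$ and $\Tr\eta^2\leq\lambda$. By Cauchy-Schwarz and the additivity of variance,
\[
\Ex\Big\|\frac1N\sum_k\eta_k-\Ex\eta\Big\|_1^2
\leq\frac{\Tr Q}{N}\,\Ex\|\eta-\Ex\eta\|_2^2\leq\frac{\lambda\Tr Q}{N},
\]
which tends to zero.
\end{IEEEproof}

The law of large numbers will verify the hypotheses. Let $\sigma_1,\dots,\sigma_n$ be i.i.d.\ states from a finite ensemble, and put $h=\Ex H(\sigma_1)$. If an eigenvalue $\mu$ of $\sigma_1\otimes\dots\otimes\sigma_n$ is drawn with probability $\mu$, then $-\log\mu$ is a sum of $n$ i.i.d.\ terms of mean $h$. Thus, for $\gamma>0$, the eigenvalues in
\begin{equation}\label{eq:typ}
[\,2^{-n(h+\gamma)},\,2^{-n(h-\gamma)}\,]
\end{equation}
have expected sum tending to one. When every $\sigma_t$ is a fixed state of a system $Y$, we write $\Pi_Y$ for the spectral projector of this interval. Its rank is at most $2^{n(H(Y)+\gamma)}$. We always take $\gamma=\delta/3$.

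\section{A Classical Source with a Quantum Helper}\label{sec:cq}

Let $A=X$ be classical, so that $\rho_{XB}=\sum_xp(x)\proj x\otimes\rho_x$. A code of block length $n$ has three parts:
\begin{itemize}
\item a function $\varphi$, from which Alice obtains $M=\varphi(X^n)$;
\item a POVM on $B^n$, from which Bob obtains an outcome $L$;
\item a function of $(M,L)$, which is Charlie's estimate $\widehat X^n$.
\end{itemize}
Its rates are $\frac1n\log|M|$ and $\frac1n\log|L|$, and its error is $\Pr\{\widehat X^n\neq X^n\}$.

\begin{theorem}[{cf.\ \cite[Theorem 3]{HW}}]\label{thm:cq}
The rate region consists of the pairs with
\begin{equation}\label{eq:cq}
R_1\geq H(X|U),\qquad R_2\geq I(U;B)_\sigma
\end{equation}
for some POVM $\{\Lambda_u\}$ on $B$ with outcome $U$, where
\[
\sigma_{UB}=\sum_u\proj u\otimes[\sqrt{\rho_B}\,\Lambda_u\sqrt{\rho_B}]^*
\]
and $*$ is complex conjugation. POVMs with $|B|^2$ outcomes suffice up to time sharing, and $|B|^2+1$ outcomes suffice without it.
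\end{theorem}

The state $\sigma$ describes $U$ and the first factor of the purification $\sum_i\ket i\otimes\sqrt{\rho_B}\ket i$. Purifications differ by an isometry, so $I(U;B)_\sigma=I(U;S)$.

\subsubsection{Converse Proof}
For codes with vanishing error, Fano's inequality gives $\log|M|\geq H(X^n|L)-o(n)$. Also $\log|L|\geq I(S^n;L)$, because $L$ is classical. Lemma~\ref{lem:single} with $W=L$ places every achievable pair in the closure of the set \eqref{eq:cq}.

To reduce the number of outcomes, fix a POVM with nonzero elements and consider the polytope of weights $w_u\geq0$ with $\sum_uw_u\Lambda_u=\id$. Reweighting does not change the conditional states of $S$, so $H(X|U)$ and $I(U;S)$ are affine in $w$. There are $|B|^2$ real equations, so each vertex has at most $|B|^2$ nonzero weights. The original POVM is a convex combination of vertices, which proves the first bound. For the second, add one equation fixing $I(U;S)$ and take a vertex that minimizes $H(X|U)$. POVMs with $|B|^2+1$ outcomes form a compact set, so the set \eqref{eq:cq} is closed.

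\subsubsection{Direct Coding Theorem}
Fix a POVM and $\delta>0$. Outcome $u$ has probability $p(u)$ and leaves $S$ in a state $\zeta_u$, whose marginal on $X$ is $p(x|u)$.

\emph{Bob's coding.} Draw $N=\lceil2^{n(I(U;S)+\delta)}\rceil$ words $u^n(\ell)$ with i.i.d.\ letters of law $p(u)$. Write $\zeta_{u^n}=\zeta_{u_1}\otimes\dots\otimes\zeta_{u_n}$ and
\[
\omega_{S^nL}=\frac1N\sum_\ell\zeta_{u^n(\ell)}\otimes\proj\ell.
\]
Apply Lemma~\ref{lem:sample} with $\xi=\zeta_{U^n}$, $Q=\Pi_S$ and $\lambda=2^{-n(H(S|U)-\gamma)}$. Its hypotheses follow from \eqref{eq:typ} and $\lambda\Tr Q/N\leq2^{-n\gamma}$. Hence $\Delta:=\|\omega_{S^n}-\psi_S^{\otimes n}\|_1$ has mean tending to zero. By Lemma~\ref{lem:steer}, Bob has a POVM that produces $\omega$ to within $2\sqrt\Delta$.

\emph{Alice's coding.} Let $\varphi$ be a uniformly random function with $\lceil2^{n(H(X|U)+\delta)}\rceil$ values. Charlie lists the words $x^n$ with
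\[
p(x^n|u^n(L))\geq2^{-n(H(X|U)+\gamma)}
\]
and outputs one with $\varphi(x^n)=M$, if there is one. The list has at most $2^{n(H(X|U)+\gamma)}$ entries. In the state $\omega$, averaged over the words, the pair $(X^n,u^n(L))$ has the i.i.d.\ law of $(X^n,U^n)$. So $X^n$ is listed with probability tending to one. Another listed word has the same value of $\varphi$ with probability at most $2^{-2n\gamma}$.

Fix the words and $\varphi$ so that the sum of $\Delta$ and the error under $\omega$ is at most its mean. The actual error is larger by at most $\sqrt\Delta$, so it tends to zero. \hfill$\blacksquare$

\section{A Quantum Source with a Quantum Helper}\label{sec:qq}

We now sample unitaries in place of codewords. Both Alice and Bob will use the result.

\begin{lemma}[Splitting]\label{lem:split}
Let $\sigma_{GY}$ be a state and $\delta>0$. Pad $G$ so that $\log|G|>H(G)+\delta$, and put
\[
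d=2^{\lceil n(H(G)+\delta)\rceil},\qquad r=2^{\lceil n(\frac12I(G;Y)+\delta)\rceil}.
\]
Let $J$ and $M$ have dimension $r$, and let $K=G^nJ$. There are unitaries $V$ on $KM$ such that
\begin{equation}\label{eq:split}
\Tr_MV\Big(\sigma^{\otimes n}\otimes\frac{\id_{JM}}{r^2}\Big)V^\dagger\approx\tau_K\otimes\sigma_Y^{\otimes n},
\end{equation}
where $\tau_K$ is maximally mixed on a subspace of dimension $dr$.
\end{lemma}
\begin{IEEEproof}
For large $n$, choose a projector $P\geq\Pi_G$ of rank $d$. Let $g$ be uniform among the $d^2$ Weyl operators $\ket j\mapsto e^{2\pi ibj/d}\ket{j+a\bmod d}$ on the range of $P$, extended by the identity on its complement. Put $\xi=g\sigma^{\otimes n}g^\dagger$. Averaging over these operators completely depolarizes the range of $P$, so \eqref{eq:gentle} gives
\[
\Ex\xi\approx\frac Pd\otimes\Tr_{G^n}(P\sigma^{\otimes n}P)\approx\frac Pd\otimes\sigma_Y^{\otimes n}.
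\]
Apply Lemma~\ref{lem:sample} with $Q=P\otimes\Pi_Y$, $\lambda=2^{-n(H(GY)-\gamma)}$ and $N=r^2$. Its first two hypotheses follow from \eqref{eq:typ}, since $g$ commutes with $Q$ and $\xi$ has the spectrum of $\sigma^{\otimes n}$. The third holds because $\lambda\Tr Q/N\leq2^{1-n\gamma}$. We obtain $g_1,\dots,g_{r^2}$ with
\[
\frac1{r^2}\sum_kg_k\sigma^{\otimes n}g_k^\dagger\approx\frac Pd\otimes\sigma_Y^{\otimes n}.
\]
Let $\beta_1,\dots,\beta_{r^2}$ be the projectors onto the Bell basis of $JM$, and put $V=\sum_kg_k\otimes\beta_k$. Before the partial trace, the state in \eqref{eq:split} is $r^{-2}\sum_kg_k\sigma^{\otimes n}g_k^\dagger\otimes\beta_k$. Since $\Tr_M\beta_k=\id_J/r$ for every $k$, the claim follows.
\end{IEEEproof}

The helper's part of a code is the same in both scenarios. Bob and Charlie share a state $\Phi_{T_BT_B'}$ of any size. Bob applies an isometry $B^nT_B\to LE'$ and sends the quantum system $L$, at rate $\frac1n\log|L|$. Put
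\[
W:=LT_B',\qquad F:=R^nE',
\]
and let $\theta_{A^nWF}$ be the resulting pure state. Alice and Charlie must then move $A^n$ to Charlie. They may end with entangled systems $A_1$ and $C_1$, and the error of their final state $\omega$ is
\begin{equation}\label{eq:error}
\big\|\omega_{A_1C_1\widehat A^n\widehat WF}-\Phi_{A_1C_1}\otimes\theta_{A^nWF}\big\|_1,
\end{equation}
where $\widehat A^n\widehat W$ is Charlie's output.

For a channel $B\to C$ with isometric extension $B\to CE$, we write $\phi_{ACER}$ for the pure state obtained from $\psi_{ABR}$. Purity gives
\begin{equation}\label{eq:pure}
I(A;ER)_\phi=H(A)+H(A|C)_\phi.
\end{equation}

\subsection{Scenario I: Alice Has a Classical Channel}

Alice and Charlie share $\Phi_{T_AT_A'}$. The code is completed by
\begin{itemize}
\item Alice's instrument $A^nT_A\to A_1M$, whose classical outcome $M$ is sent free of charge;
\item Charlie's channel $MT_A'W\to C_1\widehat A^n\widehat W$.
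\end{itemize}
Here $\Phi_{T_AT_A'}$ and $\Phi_{A_1C_1}$ have full Schmidt rank, and Alice's rate is the net entanglement cost $\frac1n\log(|T_A|/|A_1|)$.

\begin{theorem}[{cf.\ \cite[Theorem 6]{HW}}]\label{thm:I}
The rate region is the closure of the set of pairs with
\[
R_1\geq H(A|C)_\phi,\qquad R_2\geq\tfrac12I(RA;C)_\phi
\]
for some channel $B\to C$.
\end{theorem}

\subsubsection{Direct part}
Fix a channel $B\to C$ and $\delta>0$.

\emph{Bob's coding.} Apply Lemma~\ref{lem:split} to $\phi_{CS}$, with $G=C$, $Y=S$ and $M$ renamed $L$. Call the results $V_2,d_2,r_2$, and consider
\[
\ket{\tilde\theta}=V_2\big(\ket\phi^{\otimes n}\otimes\ket{\Phi^{r_2^2}}_{JL,E_0}\big).
\]
By \eqref{eq:split}, $\tilde\theta_{KS^n}\approx\tau_K\otimes\psi_S^{\otimes n}$. Let Bob and Charlie share $\Phi^{d_2r_2}$, with $T_B'=K$. Then $\tau_K\otimes\psi_S^{\otimes n}$ is exactly the initial state of $KS^n$, and Bob holds its purification. By Lemma~\ref{lem:steer}, he has an isometry into $L$ and $E'=E^nE_0$ for which $\theta\approx\tilde\theta$. His rate $\frac1n\log r_2$ tends to $\frac12I(S;C)+\delta$.

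\emph{Alice's coding.} Suppose first that the state is $\phi^{\otimes n}$ and that Charlie holds $C^n$. Apply Lemma~\ref{lem:split} with $G=A$ and $Y=ER$, and call the results $V_1,d_1,r_1$. Alice takes for $JM$ her half of a shared $\Phi^{r_1^2}$. She applies $V_1$, keeps $A_1:=A^nJ$, and passes the remaining $\log r_1$ qubits to Charlie. By \eqref{eq:split}, the state of $A_1E^nR^n$ is $\approx\tau_{A_1}\otimes\phi_{ER}^{\otimes n}$, and Charlie holds its purification. By Lemma~\ref{lem:steer}, an isometry on his side completes the transformation
\begin{equation}\label{eq:merge}
\Phi^{r_1^2}\otimes\phi_{ACER}^{\otimes n}\ \longmapsto\ \Phi^{d_1r_1}\otimes\phi_{\widehat ACER}^{\otimes n}
\end{equation}
with vanishing error. If Alice teleports the $\log r_1$ qubits, her net cost in ebits is, by \eqref{eq:pure},
\[
3\log r_1-\log(d_1r_1)=n\big(H(A|C)+\delta\big)+O(1).
\]

\emph{Decoding.} The unitary $V_2$ acts on $KL=W$, which Charlie holds. He applies $V_2^\dagger$, carries out \eqref{eq:merge} with Alice, and applies $V_2$ again. On input $\tilde\theta$, the output is $\approx\Phi\otimes\tilde\theta$. Since $\theta\approx\tilde\theta$, on input $\theta$ it is $\approx\Phi\otimes\theta$.

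\subsubsection{Converse part}
Take codes with vanishing error. For each $n$, let $\phi$ be given by Lemma~\ref{lem:single}. Bob does not act on $S^nT_B'$, so $I(S^n;T_B')=0$, and \eqref{eq:dim} yields
\begin{equation}\label{eq:R2}
2\log|L|\geq I(S^n;W)_\theta\geq nI(S;C)_\phi.
\end{equation}
Since $nH(A|C)_\phi=H(A^n|W)_\theta=-H(A^n|F)_\theta$, it remains to show that
\begin{equation}\label{eq:R1}
-H(A^n|F)_\theta\leq\log(|T_A|/|A_1|)+o(n).
\end{equation}
The entangled systems may be arbitrarily large, so we use continuity only in $A^n$.

Let $\Theta=\theta\otimes\Phi_{T_AT_A'}$ be the input of Alice and Charlie, and let $\Omega=\Phi_{A_1C_1}\otimes\theta$ be their target. Let $Z$ be the image of the projector $\Omega$ under the adjoint of their joint channel. Then $0\leq Z\leq\id$ and $f:=\bra\Theta Z\ket\Theta\to1$.

Run this channel on a product of unit vectors $\ket a$ of $A^nT_AF$ and $\ket b$ of $WT_A'$. The output $\sigma$ is separable between $A_1F$ and Charlie's systems, so $\sigma\leq\sigma_{A_1F}\otimes\id$, as this holds for each product term. Also $\sigma_F$ is the marginal of $\ket a$. Hence
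\[
\bra{ab}Z\ket{ab}=\Tr\Omega\sigma\leq\Tr\Omega_{A_1F}\sigma_{A_1F}=\frac{\bra a\theta_F\ket a}{|A_1|}.
\]
Put $\ket v=Z\ket\Theta/\|Z\ket\Theta\|$. Since $f\leq\|Z\ket\Theta\|\leq1$, we have $\langle\Theta|v\rangle\geq f$, so $v\approx\Theta$. By Cauchy-Schwarz and $Z^2\leq Z$,
\[
\bra av_{A^nT_AF}\ket a=\max_b|\langle ab|v\rangle|^2\leq\frac{\bra a\theta_F\ket a}{f^2|A_1|}.
\]
This holds for every $\ket a$, so it is an operator inequality. Tracing out $T_A$ gives
\begin{equation}\label{eq:opineq}
v_{A^nF}\leq c\,\id_{A^n}\otimes\theta_F,\qquad c=\frac{|T_A|}{f^2|A_1|}.
\end{equation}
The relative entropy $D(v_F\|\theta_F)$ is nonnegative and the logarithm is operator monotone. Therefore
\[
-H(A^n|F)_v\leq D(v_{A^nF}\|\id_{A^n}\otimes\theta_F)\leq\log c.
\]
As $v_{A^nF}\approx\theta_{A^nF}$, inequality \eqref{eq:AF} gives \eqref{eq:R1}. \hfill$\blacksquare$

\subsection{Scenario II: Alice Has a Quantum Channel}

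Now Alice and Charlie share no initial entanglement. The code is completed by
\begin{itemize}
\item Alice's isometry $A^n\to A_1M$, where the quantum system $M$ is sent at rate $\frac1n\log|M|$;
\item Charlie's isometry $MW\to C_1\widehat A^n\widehat W$.
\end{itemize}

\begin{theorem}[{cf.\ \cite[Theorem 7]{HW}}]\label{thm:II}
The rate region is the closure of the set of pairs with
\[
R_1\geq\tfrac12I(A;ER)_\phi,\qquad R_2\geq\tfrac12I(RA;C)_\phi
\]
for some channel $B\to C$. This remains true if $E'$ is traced out in \eqref{eq:error}.
\end{theorem}

\subsubsection{Direct part}
Bob's coding and Charlie's use of $V_2$ are unchanged. We only have to supply the entanglement on the left of \eqref{eq:merge}, and we do so by reusing it.

Fix $m$ and divide $\phi^{\otimes n}$ into $m$ blocks of length $\lfloor n/m\rfloor$. Alice sends the fewer than $m$ remaining copies of $A$ uncompressed. Let $d_1,r_1$ refer to one block. They are powers of two, and $r_1\leq d_1$ because $I(A;ER)\leq2H(A)$. Thus, up to local isometries,
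\[
\Phi^{d_1r_1}=\Phi^{r_1^2}\otimes\Phi^{d_1/r_1}.
\]
Alice prepares one $\Phi^{r_1^2}$ and sends half of it. The two parties then apply \eqref{eq:merge} to the blocks in turn, each block providing the $\Phi^{r_1^2}$ for the next. All steps are isometries and all messages go to Charlie, so this is a code of the required form. The $m$ errors add up to $o(1)$. Alice sends $(m+2)\log r_1+O(1)$ qubits, so her rate tends to
\[
\Big(1+\frac2m\Big)\Big(\frac12I(A;ER)+\delta\Big).
\]
Now take $m$ large and $\delta$ small.

\subsubsection{Converse part}
Take codes with bounded rates and vanishing error. Choose $\phi$ by Lemma~\ref{lem:single}, so that \eqref{eq:R2} holds again. From the error criterion we use only $\omega_{A_1C_1}\approx\Phi$.

As $\Phi$ is pure, \eqref{eq:gentle} with $Q=\Phi\otimes\id_F$ gives $\omega_{A_1C_1F}\approx\Phi\otimes\omega_F$. Hence $\omega_{A_1F}\approx\omega_{A_1}\otimes\omega_F$. The range of Alice's isometry is spanned by $|A|^n$ vectors of Schmidt rank at most $|M|$. So $\omega_{A_1}$ has rank at most $|A|^n|M|=2^{O(n)}$, and \eqref{eq:AF} on its support gives $I(A_1;F)=o(n)$. By \eqref{eq:dim},
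\begin{align*}
2\log|M|+o(n)&\geq I(A_1M;F)=I(A^n;F)_\theta\\
&=nH(A)+H(A^n|W)_\theta\\
&=nI(A;ER)_\phi.
\end{align*}
The second line uses the purity of $\theta$. The third uses Lemma~\ref{lem:single} and \eqref{eq:pure}. \hfill$\blacksquare$

\section{Conclusion and Discussion}\label{sec:disc}

One variance bound, applied to codewords and to Weyl operators, has replaced the four quantum coding theorems used in \cite{HW}. The converse of Theorem~\ref{thm:I} uses the classical channel only through separability, so it also covers two-way classical communication between Alice and Charlie. We close with the two examples announced in the introduction.

\emph{The helper's environment.} The criterion printed in \cite{HW} is \eqref{eq:error} with $E'$ traced out. In Scenario~I this is too weak. Let $\rho_{AB}$ be one ebit, so that $R$ is trivial, and use no shared entanglement. Bob sends nothing. Alice measures $A^n$ in the computational basis, and Charlie outputs her message as $\widehat A^n$. The output is exactly $\rho_A^{\otimes n}$, so the weaker criterion admits $(R_1,R_2)=(0,0)$. But every pair in Theorem~\ref{thm:I} satisfies $R_1+2R_2\geq H(A)=1$. The state merging converse invoked in \cite{HW} presupposes the whole purifying system, as in \eqref{eq:error}.

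\emph{The number of outcomes.} The following qubit source needs five outcomes. It adapts the classical example of Benger, Asoodeh and Chen \cite{BAC}. Let $X$ be uniform on four values, and let the $\rho_x$ be pure, with Bloch vectors $e_x$ forming a regular tetrahedron. A POVM has elements $p_u(\id+v_u\cdot\vec\sigma)$, where $\vec\sigma$ lists the Pauli matrices, $p$ is a probability vector, $|v_u|\leq1$ and $\sum_up_uv_u=0$. With $\chi(t)=(1+t)\log(1+t)$,
\begin{align*}
I(U;B)&=\sum_up_u\,a(v_u),& a(v)&=\tfrac12\big(\chi(|v|)+\chi(-|v|)\big),\\
I(U;X)&=\sum_up_u\,b(v_u),& b(v)&=\tfrac14\sum_x\chi(v\cdot e_x).
\end{align*}
Note that $\sum_xv\cdot e_x=0$ and $\sum_x(v\cdot e_x)^2=\frac43|v|^2$. The ratio $b/a$ therefore tends to $\frac13$ at the origin, while it equals $\log\frac43>\frac13$ at $-e_x$. So it has a maximum $\kappa$, and $a\geq a_0>0$ at all maximizers.

Every maximizer lies on a ray through some $-e_x$. To see this, fix $|v|=s>0$, and let $q$ be the quadratic that meets $\chi$ at $-s$ and is tangent to it at $s/3$. Since $\chi'''<0$, the interpolation remainder gives $\chi\leq q$ on $[-s,s]$, with equality only at these two points. The sum $\sum_xq(v\cdot e_x)$ depends only on $s$. Thus $b$ is largest on this sphere exactly at the four points $-se_x$.

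Let $0<t<a_0$. Mixing four symmetric maximizers with $v=0$ attains the pair $(R_1,R_2)=(2-\kappa t,t)$. Any POVM that satisfies \eqref{eq:cq} for this pair has
\[
\kappa t\leq I(U;X)\leq\kappa I(U;B)\leq\kappa t.
\]
So each $v_u$ with $p_u>0$ is zero or a maximizer. A maximizer occurs because $t>0$, and then $\sum_up_uv_u=0$ forces all four rays to occur. The zero vector occurs because $t<a_0$. Hence $|B|^2+1=5$ outcomes are necessary.

\begin{thebibliography}{99}

\bibitem{Shannon} C.~E. Shannon, ``A mathematical theory of communication,'' \emph{Bell Syst. Tech. J.}, vol.~27, 1948.

\bibitem{SW} D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, 1973.

\bibitem{Wyner} A.~D. Wyner, ``On source coding with side information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, 1975.

\bibitem{AK} R.~Ahlswede and J.~K\"orner, ``Source coding with side information and a converse for degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, 1975.

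\bibitem{Schumacher} B.~Schumacher, ``Quantum coding,'' \emph{Phys. Rev. A}, vol.~51, 1995.

\bibitem{HOW} M.~Horodecki, J.~Oppenheim, and A.~Winter, ``Quantum state merging and negative information,'' \emph{Commun. Math. Phys.}, vol.~269, 2007.

\bibitem{ADHW} A.~Abeyesinghe, I.~Devetak, P.~Hayden, and A.~Winter, ``The mother of all protocols: Restructuring quantum information's family tree,'' \emph{Proc. R. Soc. A}, vol.~465, 2009.

\bibitem{HW} M.-H. Hsieh and S.~Watanabe, ``Channel simulation and coded source compression,'' arXiv:1511.06071.

\bibitem{Winter04} A.~Winter, ``\,`Extrinsic' and `intrinsic' data in quantum measurements: Asymptotic convex decomposition of positive operator valued measures,'' \emph{Commun. Math. Phys.}, vol.~244, 2004.

\bibitem{QRST} C.~H. Bennett, I.~Devetak, A.~W. Harrow, P.~W. Shor, and A.~Winter, ``The quantum reverse Shannon theorem and resource tradeoffs for simulating quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.

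\bibitem{DHW} N.~Datta, C.~Hirche, and A.~Winter, ``Convexity and operational interpretation of the quantum information bottleneck function,'' arXiv:1810.03644.

\bibitem{ADJ} A.~Anshu, V.~K. Devabathini, and R.~Jain, ``Quantum communication using coherent rejection sampling,'' \emph{Phys. Rev. Lett.}, vol.~119, 2017.

\bibitem{AJ} A.~Anshu and R.~Jain, ``Efficient methods for one-shot quantum communication,'' arXiv:1809.07056.

\bibitem{CGHHL} H.-C. Cheng, L.~Gao, C.~Hirche, H.-W. Huang, and P.-C. Liu, ``Sharp estimates of quantum covering problems via a novel trace inequality,'' arXiv:2507.07961.

\bibitem{BCY} M.~Berta, H.-C. Cheng, and Y.~Yao, ``Tight any-shot quantum decoupling,'' arXiv:2602.17430.

\bibitem{AW} R.~Ahlswede and A.~Winter, ``Strong converse for identification via quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

\bibitem{GPW} B.~Groisman, S.~Popescu, and A.~Winter, ``On the quantum, classical and total amount of correlations in a quantum state,'' arXiv:quant-ph/0410091.

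\bibitem{Majenz} C.~Majenz, M.~Berta, F.~Dupuis, R.~Renner, and M.~Christandl, ``Catalytic decoupling of quantum information,'' arXiv:1605.00514.

\bibitem{Resource} I.~Devetak, A.~W. Harrow, and A.~Winter, ``A resource framework for quantum Shannon theory,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.

\bibitem{Berta} M.~Berta, ``Single-shot quantum state merging,'' arXiv:0912.4495.

\bibitem{Wolff} L.~H. Wolff, M.~Christandl, B.~Durhuus, C.~Hirche, and A.~Winter, ``Incompressible quantum information,'' arXiv:2611.28361.

\bibitem{Wilde} M.~M. Wilde, \emph{Quantum Information Theory}, 2nd~ed. Cambridge University Press, 2017.

\bibitem{Winter16} A.~Winter, ``Tight uniform continuity bounds for quantum entropies: Conditional entropy, relative entropy distance and energy constraints,'' \emph{Commun. Math. Phys.}, vol.~347, 2016.

\bibitem{Uhlmann} A.~Uhlmann, ``The `transition probability' in the state space of a $*$-algebra,'' \emph{Rep. Math. Phys.}, vol.~9, 1976.

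\bibitem{HJW} L.~P. Hughston, R.~Jozsa, and W.~K. Wootters, ``A complete classification of quantum ensembles having a given density matrix,'' \emph{Phys. Lett. A}, vol.~183, 1993.

\bibitem{BAC} E.~Benger, S.~Asoodeh, and J.~Chen, ``The cardinality bound on the information bottleneck representations is tight,'' arXiv:2305.07000.

\end{thebibliography}

\end{document}
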